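\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Db}{\mathcal{D}^{\mathrm b}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ing}{\rightarrowtail}
\newcommand{\egr}{\twoheadrightarrow}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\Ac}{Ac}
\DeclareMathOperator{\eff}{eff}
\DeclareMathOperator{\Cone}{Cone}
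\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}

\title[Fibration theorems without cylinders]{Fibration theorems without cylinders for the K-theory of additive Waldhausen categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{algebraic K-theory, fibration theorem, Gillet--Waldhausen theorem}
\subjclass{19D10; 18F25, 18E10, 18G80}

\begin{document}

\begin{abstract}
We prove a fibration theorem for additive Waldhausen $\infty$-categories with weak equivalences which requires neither cylinders nor factorisations, and show that every additive Waldhausen $\infty$-category has the same K-theory as its stable envelope. We also give a necessary and sufficient condition for the K-theory of an exact category with weak equivalences to agree with that of its derived category. Agreement can fail even for abelian categories.
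\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two theorems account for much of the flexibility of Waldhausen's algebraic K-theory. The fibration theorem \cite[Theorem~1.6.4]{Wal85} describes the effect of imposing a class $w$ of weak equivalences on a category with cofibrations $\cC$: the fibre of $\K(\cC)\to\K(\cC,w)$ is the K-theory of the subcategory $\cC^w$ of acyclic objects. The Gillet--Waldhausen theorem \cite[Theorem~1.11.7]{TT90} says that an exact category has the same K-theory as its bounded derived category.

The first of these assumes a cylinder functor, or at least that every morphism factors as a cofibration followed by a weak equivalence, see \cite[Theorem~A.3]{Sch06} and \cite[Theorem~9.24]{Bar16}. Categories of modules or sheaves rarely have this property. Variants under other hypotheses are due to Mochizuki \cite{Moc14} and Sarazola--Shapiro \cite{SS}, and there are related localisation theorems of Winges \cite{Win} and Harpaz--Marlowe \cite{HM}. In each of them, the fibre is the K-theory of a subcategory of $\cC$. This cannot be the general pattern: the rational isomorphisms between finitely generated free abelian groups change the K-theory, but have no non-zero acyclic objects.

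A closely related problem is whether $\K(\cC,w)$ can be computed from a derived category. For exact categories with weak equivalences, Mochizuki raises this question in the introduction of \cite{Moc13}. He proves agreement under three hypotheses, one of which is that the fibration theorem holds for $(\cC,w)$.

The Gillet--Waldhausen theorem has been extended to exact $\infty$-categories by Saunier and Winges \cite{SW26}; see \cite{HM} for another proof. Passing to quotients leads out of this class, however. The quotients considered by Henrard and van Roosmalen \cite{HvRa} are in general only one-sided exact, and in the Waldhausen quotients of \cite{Win} a cofibration need not be a monomorphism. What survives is additivity of the underlying category.

The purpose of this article is to solve these problems under the assumption of additivity. We write $\Db(\cC)$ for the \emph{stable envelope} of an additive Waldhausen $\infty$-category $\cC$, that is, the target of the universal exact functor from $\cC$ to a stable $\infty$-category. The role of the acyclic objects is taken over by the weak equivalences themselves.

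\begin{defn}\label{def:weq}
A \emph{class of weak equivalences} in a Waldhausen $\infty$-category $\cC$ is a subcategory $w$ which contains all equivalences and satisfies the gluing axiom: if a map between spans of the form $b\leftarrow a\ing c$ has all its components in $w$, then the induced map on pushouts lies in $w$. We denote by $w_1\cC$ the full subcategory of the arrow category spanned by $w$, with the pointwise cofibrations.

If $\cC$ is exact, then $w$ satisfies the \emph{extension axiom} if $w_1\cC$ is closed under extensions in the arrow category. In this case, $\Cone(w)\subseteq\Db(\cC)$ denotes the full subcategory of cofibres of morphisms in $w$.
\end{defn}

\begin{theorem}[Fibration theorem]\label{thm:fib}
Let $\cC$ be an additive Waldhausen $\infty$-category with a class of weak equivalences $w$.
\begin{enumerate}
\item There is a cofibre sequence of connective spectra
\[ \K(w_1\cC/\cC)\to\K(\cC)\to\K(\cC,w), \]
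where $w_1\cC/\cC$ is the quotient of $w_1\cC$ by the identity morphisms, formed in Waldhausen $\infty$-categories.
\item If $\cC$ is exact and $w$ satisfies the extension axiom, then $\Cone(w)$ is closed under extensions in $\Db(\cC)$, and there is a cofibre sequence
\[ \K(\Cone(w))\to\K(\cC)\to\K(\cC,w). \]
Under the equivalence $\K(\cC)\simeq\K(\Db(\cC))$, the first map is induced by the inclusion of $\Cone(w)$.
\end{enumerate}
\end{theorem}

No saturation axiom is needed. In the example above, $\Cone(w)$ is the category of finite abelian groups. In general, it is an exact $\infty$-category with non-discrete mapping spaces even if $\cC$ is an ordinary category.

\begin{theorem}[Gillet--Waldhausen theorem]\label{thm:gw}
For every additive Waldhausen $\infty$-category $\cC$, the map $\K(\cC)\to\K(\Db(\cC))$ is an equivalence.
\end{theorem}

For the agreement problem, let $\cC$ and $w$ be as in Theorem~\ref{thm:fib}(2). Denote by $\cT_w\subseteq\Db(\cC)$ the thick subcategory generated by $\Cone(w)$, and set $\Db(\cC,w):=\Db(\cC)/\cT_w$.

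\begin{theorem}\label{thm:agree}
\ \begin{enumerate}
\item The fibre of $\K(\cC,w)\to\K(\Db(\cC,w))$ is equivalent to the cofibre of $\K(\Cone(w))\to\K(\cT_w)$. In particular, one of these maps is an equivalence if and only if the other is.
\item There is an example in which $\cC$ is the abelian category of finite-dimensional modules over a finite-dimensional $\mathbb F_2$-algebra, $w$ consists precisely of the morphisms inverted in $\Db(\cC,w)$, and
\[ \K_2(\cC,w)\not\cong\K_2(\Db(\cC,w)). \]
\end{enumerate}
\end{theorem}

\begin{rem}
\ \begin{enumerate}
\item The functor $\cC\to\Db(\cC)$ in Theorem~\ref{thm:gw} need be neither full nor faithful. Additivity cannot be dropped: for finite pointed sets, the map in question is $\mathbb S\to A(*)$.
\item The proofs use two techniques from \cite{Win}, namely the criterion recalled as Proposition~\ref{prop:criterion} and the adjunction argument of \cite[Section~5.1]{Win}. For exact categories, the t-structure of Proposition~\ref{prop:ac} is due to Neeman \cite{Nee21} and, for $\infty$-categories, to Saunier--Winges \cite{SW26}.
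\end{enumerate}
\end{rem}

Section~\ref{sec:envelope} describes the stable envelope. In Section~\ref{sec:fib}, we prove Theorems~\ref{thm:fib}(2) and~\ref{thm:agree}(1). Section~\ref{sec:gw} deduces Theorem~\ref{thm:gw} by presenting an arbitrary additive Waldhausen $\infty$-category as an exact $\infty$-category with weak equivalences, and then completes the proof of Theorem~\ref{thm:fib}. Section~\ref{sec:applications} treats one-sided exact categories, the classical form of the fibration theorem and Cohn localisations, and constructs the example of Theorem~\ref{thm:agree}(2).

\subsection*{Conventions}
\begin{enumerate}
\item Below, categories are $\infty$-categories unless we call them ordinary. We write $\iota$ for the groupoid core, $|-|$ for realisation, and $\hom$ for mapping spectra in a stable category. A thick subcategory is a full stable subcategory closed under retracts.
\item Waldhausen categories and exact categories are small and are understood in the sense of \cite{Bar16} and \cite{Bar15}. Cofibrations are called \emph{ingressive} ($\ing$). In an exact category, the maps to their cofibres are called \emph{egressive} ($\egr$). Extension-closed subcategories of exact or stable categories carry the induced exact structure.
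\item $\K$ denotes connective K-theory. We use the additivity theorem \cite[Section~7]{Bar16} freely, together with the following results.
\begin{itemize}
\item[(K1)] If $\cT$ is a thick subcategory of a stable category $\cD$, then $\K(\cT)\to\K(\cD)\to\K(\cD/\cT)$ is a cofibre sequence \cite[Theorem~6.1]{HLS24}.
\item[(K2)] A stable category with a bounded t-structure has the same K-theory as its heart \cite[Theorem~6.1]{Bar15}; see \cite[Section~6]{Win} for a proof which avoids a gap in the original argument.
\item[(K3)] An exact category $\cC$ is an extension-closed full subcategory of $\Db(\cC)$ and carries the induced exact structure \cite{Kle22}. The map $\K(\cC)\to\K(\Db(\cC))$ is an equivalence \cite[Theorem~1.7]{SW26}.
\end{itemize}
\item Given a class of weak equivalences $w$, let $w_n\cC\subseteq\Fun([n],\cC)$ be the full subcategory of strings of morphisms in $w$. By the gluing axiom, this is a Waldhausen category with the pointwise ingressives. We set $\K(\cC,w):=|\K(w_\bullet\cC)|$. Then $\Omega^\infty\Sigma\K(\cC,w)\simeq|wS_\bullet\cC|$, so this agrees with Waldhausen's definition.
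\end{enumerate}

\section{The stable envelope}\label{sec:envelope}

Throughout this section, $\cC$ is an additive Waldhausen category. We will repeatedly use the following consequence of additivity.

\begin{lem}\label{lem:triangular}
If $i\colon x\ing y$ and $i'\colon x'\ing y'$ are ingressive and $g\colon x\to y'$ is arbitrary, then $\left(\begin{smallmatrix} i&0\\ g&i'\end{smallmatrix}\right)\colon x\oplus x'\to y\oplus y'$ is ingressive.
\end{lem}
\begin{proof}
This morphism is the composite of $\id_x\oplus\, i'$, the automorphism $\left(\begin{smallmatrix}1&0\\ g&1\end{smallmatrix}\right)$ of $x\oplus y'$, and $i\oplus\id_{y'}$.
\end{proof}

Let $\cP(\cC)$ be the stable category freely generated by the underlying additive category of $\cC$, see \cite[Section~3]{SW26}. If $\cC$ is ordinary, this is the category of bounded complexes up to chain homotopy. It contains $\cC$ as a generating full subcategory, and $\hom(x,y)$ is connective for $x,y\in\cC$. We call $X\in\cP(\cC)$ \emph{connective} if $\hom(x,X)$ is connective for all $x\in\cC$. The assignment
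\[ X\mapsto X^\vee:=\hom(X,-)|_\cC \]
embeds $\cP(\cC)^\op$ as a full stable subcategory of the category of additive functors from $\cC$ to spectra. We put $H^x:=\pi_0x^\vee$ for $x\in\cC$. These functors are projective in the abelian category of additive functors from $\cC$ to abelian groups.

\begin{defn}
Let $i\colon x\ing y$ be ingressive with cofibre $z$ in $\cC$. Denote by $X(i)$ the cofibre of $i$ in $\cP(\cC)$ and by $\eta\colon X(i)\to z$ the comparison map. Set
\[ E(i):=\cofib(\eta)\qquad\text{and}\qquad F(i):=\coker(H^y\to H^x). \]
The functors isomorphic to some $F(i)$ span the category $\eff(\cC)$ of \emph{effaceable} functors.
\end{defn}

Since $z$ is the cofibre of $i$ in $\cC$, the functor $z^\vee$ is the connective cover of the fibre of $y^\vee\to x^\vee$. Therefore
\begin{equation}\label{eq:duals}
\tau_{\ge0}X(i)^\vee\simeq z^\vee,\qquad \tau_{<0}X(i)^\vee\simeq\Sigma^{-1}F(i),\qquad E(i)^\vee\simeq\Sigma^{-2}F(i).
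\end{equation}

\begin{lem}\label{lem:eff}
\ \begin{enumerate}
\item If $F$ is effaceable and $\xi\in F(t)$, then $\xi$ is annihilated by some ingressive $t\ing t'$.
\item The category $\eff(\cC)$ is closed under kernels, cokernels and extensions of additive functors.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F=F(i)$ for $i\colon x\ing y$, and represent $\xi$ by $f\colon x\to t$. Let $i'\colon t\ing t'$ be the pushout of $i$ along $f$. For a morphism $g$ with source $t$, the composite $gf$ factors through $i$ if and only if $g$ factors through $i'$. Hence $i'$ annihilates $\xi$, and the image of $\xi\colon H^t\to F$ is $F(i')$.

The cokernel of $\xi$ is the functor associated with $(i,f)\colon x\to y\oplus t$, which is ingressive by Lemma~\ref{lem:triangular}. So every finitely generated subfunctor of an effaceable functor is effaceable, and so is the quotient by it. This covers the image and the cokernel of a map in $\eff(\cC)$. The kernel is finitely generated because the image is finitely presented, so it is effaceable as well.

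By the horseshoe lemma, an extension of $F(i')$ by $F(i)$ is presented by a triangular matrix with diagonal entries $i$ and $i'$. Lemma~\ref{lem:triangular} applies again.
\end{proof}

Let $\cE(\cC)\subseteq\cP(\cC)$ be the full subcategory spanned by the objects $E(i)$, and let $\Ac(\cC)$ be the stable subcategory it generates.

\begin{prop}\label{prop:ac}
An object $X\in\cP(\cC)$ lies in $\Ac(\cC)$ if and only if the functors $\pi_nX^\vee$ are all effaceable and almost all zero. The subcategory $\Ac(\cC)$ is thick and has a bounded t-structure with heart $\cE(\cC)\simeq\eff(\cC)^\op$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:eff}(2), the bounded functors with effaceable homotopy groups form a thick subcategory of the additive functors from $\cC$ to spectra. It is closed under truncations, and Postnikov towers show that it is generated as a stable subcategory by $\eff(\cC)$. Now use \eqref{eq:duals} and the full faithfulness of $(-)^\vee$.
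\end{proof}

An additive functor from $\cC$ to a stable category is exact if and only if it preserves the cofibres of ingressives. Consequently, the Verdier quotient
\[ \Db(\cC):=\cP(\cC)/\Ac(\cC) \]
has the universal property of the stable envelope: restriction induces an equivalence $\Fun^{\mathrm{ex}}(\Db(\cC),\cD)\simeq\Fun^{\mathrm{ex}}(\cC,\cD)$ for every stable $\cD$.

The next two lemmas are versions of familiar facts about Yoneda extensions.

\begin{lem}\label{lem:efface}
Suppose that $\cC$ is exact. Let $x\in\cC$, and let $Z\in\cP(\cC)$ be connective. Every morphism $x\to\Sigma Z$ in $\Db(\cC)$ vanishes after precomposition with some egressive $x'\egr x$.
\end{lem}
\begin{proof}
Represent the morphism by a cospan $x\to Z'\leftarrow\Sigma Z$ in $\cP(\cC)$ with $Z'/\Sigma Z\in\Ac(\cC)$. Since $\cC$ is exact, $\cC^\op$ is also a Waldhausen category, and $\Ac(\cC^\op)=\Ac(\cC)^\op$. Applied to $\cC^\op$, Proposition~\ref{prop:ac} and Lemma~\ref{lem:eff}(1) give an egressive $x'\egr x$ which annihilates $x\to Z'/\Sigma Z$. Then $x'\to Z'$ lifts to $\Sigma Z$ in $\cP(\cC)$, and $\pi_0\hom(x',\Sigma Z)=0$ there.
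\end{proof}

\begin{lem}\label{lem:ff}
Let $\cE$ be an extension-closed subcategory of a stable category $\cD$ such that $\pi_{-n}\hom_\cD(e,e')=0$ for all $e,e'\in\cE$ and $n\ge2$. Then $\Db(\cE)\to\cD$ is fully faithful.
\end{lem}
\begin{proof}
Write $\Ext^n$ and $\Ext^n_\cD$ for $\pi_{-n}\hom$ in $\Db(\cE)$ and in $\cD$. It suffices to compare these groups on objects of $\cE$. By (K3), they agree for $n\le0$. They also agree for $n=1$: on either side, every class comes from an exact sequence in $\cE$, and it vanishes precisely if that sequence splits.

Let $\alpha\in\Ext^n(e,e')$ with $n\ge2$. Lemma~\ref{lem:efface} provides an exact sequence $k\ing x\egr e$ such that $\alpha$ is the boundary of some $\beta\in\Ext^{n-1}(k,e')$. If $n=2$, then $\beta$ lifts to $\Ext^1(x,e')$ because $\Ext^2_\cD(e,e')=0$, so $\alpha=0$. If $n>2$, then $\beta=0$ by induction.
\end{proof}

\section{The fibration theorem}\label{sec:fib}

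\subsection{Strings of weak equivalences}
In an additive category, a string of weak equivalences carries no more K-theoretic information than its individual morphisms. We regard $\cC$ as the subcategory of identities in $w_1\cC$, and write $\K(w_1\cC)/\K(\cC)$ for the cofibre of the induced map.

\begin{prop}\label{prop:strings}
Let $\cC$ be an additive Waldhausen category with a class of weak equivalences $w$. There is a cofibre sequence
\[ \K(w_1\cC)/\K(\cC)\to\K(\cC)\to\K(\cC,w), \]
natural in $(\cC,w)$, whose first map is induced by the difference of the target and source functors.
\end{prop}
\begin{proof}
Let $n\ge2$. Define monotone maps $\alpha,\beta,\gamma\colon[n]\to[n]$ by
\[ \alpha(k)=\min(k,1),\qquad\beta(k)=\max(k,1),\qquad\gamma(k)=1. \]
The inequalities $\alpha\le\id\le\beta$ and $\alpha\le\gamma\le\beta$ give a commutative square of exact endofunctors of $w_n\cC$. Since $w_n\cC$ is additive, this square gives rise to a sequence
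\begin{equation}\label{eq:strings}
\alpha^*\to\id\oplus\,\gamma^*\to\beta^* .
\end{equation}
At the vertex $0\in[n]$, the maps $\alpha^*\to\id$ and $\gamma^*\to\beta^*$ are equivalences. At every other vertex, the maps $\alpha^*\to\gamma^*$ and $\id\to\beta^*$ are equivalences. So the evaluation of \eqref{eq:strings} at any vertex is a split exact sequence of exact functors $w_n\cC\to\cC$. Ingressives and their pushouts are detected pointwise, so \eqref{eq:strings} defines an exact functor $w_n\cC\to S_2(w_n\cC)$. The additivity theorem yields
\[ \id=\alpha^*+\beta^*-\gamma^*\quad\text{on }\pi_*\K(w_n\cC). \]

None of $\alpha$, $\beta$ and $\gamma$ is injective. Hence $\pi_*\K(w_n\cC)$ is generated by degenerate elements, and the normalised chain complex of $\pi_*\K(w_\bullet\cC)$ vanishes in degrees $n\ge2$. Up to a shift, its terms are the homotopy groups of the graded pieces of the skeletal filtration of $|\K(w_\bullet\cC)|$, see \cite[Section~1.2.4]{HA}. So the realisation is equivalent to its $1$-skeleton, which is the claimed cofibre.
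\end{proof}

\subsection{The category of cones}
For the rest of this section, $\cC$ is exact and $w$ is a class of weak equivalences satisfying the extension axiom. We set $\cD:=\Db(\cC)$ and regard $\cC$ as a subcategory of $\cD$ by (K3). The Waldhausen category $w_1\cC$ is exact because it is extension-closed in the arrow category.

\begin{lem}\label{lem:cones}
\ \begin{enumerate}
\item A morphism $f$ of $\cC$ lies in $w$ if and only if $\cofib(f)\in\Cone(w)$.
\item Let $f'\in w$, and let $\cofib(f')\to e\to e''$ be a cofibre sequence in $\cD$ with $e''\in\Cone(w)$. Then $\cofib(f')\to e$ is induced by an ingressive $f'\ing f$ in $w_1\cC$. In particular, $\Cone(w)$ is closed under extensions.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), suppose that $f\colon a\to b$ and $f_0\colon a_0\to b_0$ have the same cofibre $e$, and that $f_0\in w$. The pullback $b\times_eb_0$ is an extension of $b_0$ by $a$, so it lies in $\cC$. Consider the inclusion of the fibre $g\colon a\oplus a_0\to b\times_eb_0$ of the map to $e$. It is an extension of $f_0$ by $\id_a$, so $g\in w$. It is also an extension of $f$ by $\id_{a_0}$, so $f\in w$ by the gluing axiom.

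For (2), write $f'\colon a'\to b'$, and choose $f''\colon a''\to b''$ in $w$ with cofibre $e''$. By Lemma~\ref{lem:efface}, the composite $b''\to e''\to\Sigma\cofib(f')$ is annihilated by an egressive $\tilde b\egr b''$. The pullback of $f''$ along this egressive is an extension of $f''$ by an identity. It therefore lies in $w$, and it still has cofibre $e''$. So we may assume that $b''\to e''$ lifts to $e$.

We obtain a map of cofibre sequences from $b'\to b'\oplus b''\to b''$ to $\cofib(f')\to e\to e''$. Its fibre is a cofibre sequence $a'\to a\to a''$, so $a\in\cC$. The morphism $f\colon a\to b'\oplus b''$ is an extension of $f''$ by $f'$ and has the required properties.
\end{proof}

To compute the K-theory of $\Cone(w)$, we use the following consequence of Waldhausen's generic fibration theorem. For an extension-closed subcategory $\cU$ of an exact category $\cB$, let $\cB^\cU_{\mathrm{eg}}$ be the subcategory of egressives with fibre in $\cU$.

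\begin{prop}[{\cite[Proposition~4.8]{Win}}]\label{prop:criterion}
Let $P\colon\cB\to\cQ$ be an exact functor to a Waldhausen category which inverts $\cB^\cU_{\mathrm{eg}}$. If
\[ \big|(S_p\cB)^{S_p\cU}_{\mathrm{eg}}\big|\to\iota S_p\cQ \]
is an equivalence for all $p\ge1$, then $\K(\cU)\to\K(\cB)\to\K(\cQ)$ is a cofibre sequence.
\end{prop}

\begin{prop}\label{prop:cones}
The functor $\cofib\colon w_1\cC\to\Cone(w)$ induces an equivalence $\K(w_1\cC)/\K(\cC)\simeq\K(\Cone(w))$.
\end{prop}
\begin{proof}
We apply Proposition~\ref{prop:criterion} to $\cB=w_1\cC$ and the subcategory $\cU\simeq\cC$ of equivalences. The functor $\cofib$ is exact and inverts $\cB^\cU_{\mathrm{eg}}$. Since $\iota S_p\Cone(w)$ is a groupoid, it suffices to show that the fibre $\mathcal F_e$ of
\[ (S_p\cB)^{S_p\cU}_{\mathrm{eg}}\to\iota S_p\Cone(w) \]
over each object $e$ has contractible realisation.

Regard $S_p\cC$ as the extension-closed subcategory of $S_p\cD$ spanned by the diagrams with values in $\cC$. By Lemma~\ref{lem:cones}(1), $\mathcal F_e$ is the following subcategory of $(S_p\cD)_{/e}$. Its objects are the maps $b\to e$ whose source and fibre lie in $S_p\cC$. Its morphisms are the maps $b\to\bar b$ over $e$ whose fibre lies in $S_p\cC$.

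Applying Lemma~\ref{lem:cones}(2) to the successive stages of the filtered object underlying $e$, we find an object $b_0\to e$ of $\mathcal F_e$. Denote its fibre by $a_0$. If $b\to e$ is any object of $\mathcal F_e$, with fibre $a$, then the three maps
\[ b\times_eb_0\to b,\qquad b\times_eb_0\to b_0,\qquad b\times_eb_0\to e \]
have fibres $a_0$, $a$ and $a\oplus a_0$, respectively. In particular, $b\times_eb_0$ is an object of $\mathcal F_e$. Pulling back does not change the fibre of a morphism, so $-\times_eb_0$ is an endofunctor of $\mathcal F_e$. The two projections are natural transformations from this endofunctor to the identity and to the constant functor on $b_0$. Hence $|\mathcal F_e|$ is contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fib}(2)]
Propositions~\ref{prop:strings} and~\ref{prop:cones} give a cofibre sequence, which is natural in $(\cC,w)$. By the additivity theorem, the difference of the target and source functors agrees with $\cofib$ as a map $\K(w_1\cC)\to\K(\cD)$. The map $\K(w_1\cC)\to\K(\Cone(w))$ has a section because the source functor splits $\K(\cC)\to\K(w_1\cC)$. This identifies the first map of the sequence.
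\end{proof}

\subsection{Comparison with the derived category}

\begin{proof}[Proof of Theorem~\ref{thm:agree}(1)]
Set $\cT:=\cT_w$, and let $v$ be the class of morphisms in $\cD$ with cofibre in $\cT$. Theorem~\ref{thm:fib}(2) applies to $(\cD,v)$, and $\Cone(v)=\cT$. By naturality and (K3), the fibre of $\K(\cC,w)\to\K(\cD,v)$ is the cofibre of $\K(\Cone(w))\to\K(\cT)$.

It remains to see that $\K(\cD,v)\to\K(\cD/\cT)$ is an equivalence. This is well known, and it also follows from what we have shown. The inclusion $(\cT,\mathrm{all})\to(\cD,v)$ induces an equivalence on categories of cones, so $\K(\cD,v)$ is the pushout of $\K(\cT,\mathrm{all})\leftarrow\K(\cT)\to\K(\cD)$. The first term vanishes because each $S_p\cT$ has a zero object. Mapping this pushout square to the one provided by (K1) proves the claim.
\end{proof}

\section{The Gillet--Waldhausen theorem}\label{sec:gw}

\subsection{An exact model}
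Let $\cC$ be an additive Waldhausen category again. Denote by $\cB\subseteq\cP(\cC)$ the full subcategory spanned by the objects $X(i)$. It contains $\cC$, since $x\simeq X(0\ing x)$. By \eqref{eq:duals}, the inclusion $R\colon\cC\to\cB$ has a left adjoint $L$ with $LX(i)\simeq\cofib_\cC(i)$ and unit $\eta$.

\begin{lem}\label{lem:model}
The subcategory $\cB$ is closed under extensions in $\cP(\cC)$, and $\Db(\cB)\to\cP(\cC)$ is an equivalence. The functor $L$ is exact, and $R$ preserves ingressives.
\end{lem}
\begin{proof}
Consider a cofibre sequence $X(i')\to X\to X(i)$, where $i\colon x\ing y$ and $i'\colon x'\ing y'$. As $X(i')$ is connective, the classifying map $X(i)\to\Sigma X(i')$ vanishes on $y$, so it factors through $\Sigma x$. Thus $X(i')\to X$ is the pushout of $i$ along a map $x\to X(i')$. This map lifts to $g\colon x\to y'$ because $\pi_0\hom(x,\Sigma x')=0$. Up to signs, $X$ is then the cofibre of the triangular matrix in Lemma~\ref{lem:triangular}, so $X\in\cB$.

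Since $L$ is a left adjoint, the same description shows that $LX(i')\to LX$ is a pushout of $i$ in $\cC$, and hence ingressive. So $L$ preserves ingressives. It preserves zero objects and pushouts along ingressives for the same reason. If $i$ is ingressive in $\cC$, then $R(i)$ has cofibre $X(i)\in\cB$ and is therefore ingressive.

Finally, $\hom(X(i),X(i'))$ is $(-1)$-connective. By Lemma~\ref{lem:ff}, the functor $\Db(\cB)\to\cP(\cC)$ is fully faithful, and it is essentially surjective because $\cC\subseteq\cB$.
\end{proof}

Let $w$ be the class of morphisms in $\cB$ whose cofibre in $\cP(\cC)$ lies in $\cE(\cC)$.

\begin{lem}\label{lem:model-weq}
The class $w$ is a class of weak equivalences which satisfies the extension axiom, and $\Cone(w)=\cE(\cC)$. The functor $L$ induces an equivalence $\K(\cB,w)\simeq\K(\cC)$.
\end{lem}
\begin{proof}
Being the heart of a t-structure, $\cE(\cC)$ is closed under extensions. So $w$ is closed under composition and satisfies the extension axiom. The unit $\eta\colon X(i)\to LX(i)$ has cofibre $E(i)$. Hence it lies in $w$, and $\Cone(w)=\cE(\cC)$.

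For the gluing axiom, take a map of spans with components in $w$, and let $Y$ be the cofibre of the induced map on pushouts. Then $Y$ is also the cofibre of a morphism in $\cE(\cC)$, so the homotopy groups of $Y^\vee$ are effaceable and concentrated in degrees $-2$ and $-3$. On the other hand, $X^\vee$ is $(-1)$-connective for all $X\in\cB$, so $Y^\vee$ is $(-2)$-connective. It follows that $Y\in\cE(\cC)$.

If $X\to X'$ lies in $w$, the fibre of $X'^\vee\to X^\vee$ is concentrated in degree $-2$. This map is then an equivalence on connective covers, which means that $L$ inverts $w$. We obtain functors
\[ L\colon wS_p\cB\to\iota S_p\cC, \]
and it suffices to show that they become equivalences after realisation. We argue as in \cite[Section~5.1]{Win}. Identify the objects of $S_p$ with strings of ingressives $x_1\ing\dots\ing x_p$. By the gluing axiom, a map of such strings lies in $wS_p\cB$ if and only if its $p$ components lie in $w$. Since $R$ preserves ingressives, it induces a functor $\iota S_p\cC\to wS_p\cB$. We have $LR\simeq\id$, and $\eta$ is a natural transformation $\id\to RL$ of endofunctors of $wS_p\cB$.
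\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:gw}]
By Lemmas~\ref{lem:model} and~\ref{lem:model-weq} and Proposition~\ref{prop:ac}, we have
\[ \cT_w=\Ac(\cC)\qquad\text{and}\qquad\Db(\cB,w)\simeq\cP(\cC)/\Ac(\cC)=\Db(\cC), \]
and $\Cone(w)$ is the heart of a bounded t-structure on $\cT_w$. Hence (K2) and Theorem~\ref{thm:agree}(1) show that $\K(\cB,w)\to\K(\Db(\cC))$ is an equivalence. The unit $\eta$ becomes invertible in $\Db(\cC)$, so this map factors as
\[ \K(\cB,w)\xrightarrow{L}\K(\cC)\to\K(\Db(\cC)). \]
The first map is an equivalence by Lemma~\ref{lem:model-weq}, and hence so is the second.
\end{proof}

As a first consequence, we can compute the K-theory of an arbitrary Waldhausen quotient.

\begin{cor}\label{cor:quotient}
Let $\cU$ be a full Waldhausen subcategory of an additive Waldhausen category $\cC$. Let $\cC/\cU$ be the cofibre of the inclusion in Waldhausen categories, and let $\langle\cU\rangle\subseteq\Db(\cC)$ be the thick subcategory generated by $\cU$. Then $\cC/\cU$ is additive, and
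\[ \K(\cC/\cU)\simeq\K(\Db(\cC)/\langle\cU\rangle). \]
In particular, $\K(\cU)\to\K(\cC)\to\K(\cC/\cU)$ is a cofibre sequence if and only if $\K(\cU)\to\K(\langle\cU\rangle)$ is an equivalence.
\end{cor}
\begin{proof}
Set $\cQ:=\cC/\cU$. Testing the universal property of $\cQ$ against the Waldhausen categories $\Fun([n],\cQ)$ shows that $\Fun^{\mathrm{ex}}(\cQ,\cQ)\to\Fun^{\mathrm{ex}}(\cC,\cQ)$ is fully faithful. The diagonal maps of $\cC$ therefore extend to a natural transformation $\delta_t\colon t\to t\sqcup t$ on $\cQ$ whose composites with both projections are homotopic to the identity. Then $(f,g)\mapsto(f\sqcup g)\delta_t$ is a homotopy inverse of
\[ \Hom(t,x\sqcup y)\to\Hom(t,x)\times\Hom(t,y), \]
so $\cQ$ is semiadditive. Its shear map is invertible because this is true after restriction to $\cC$. Thus $\cQ$ is additive.

The universal properties give $\Db(\cQ)\simeq\Db(\cC)/\langle\cU\rangle$. Now apply Theorem~\ref{thm:gw} and (K1).
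\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fib}(1)]
The source functor is an exact right adjoint of $\cC\to w_1\cC$, and the unit of this adjunction is invertible. By the universal property of the stable envelope, $\Db(\cC)\to\Db(w_1\cC)$ also has a right adjoint with invertible unit. So it is fully faithful, with thick essential image. Theorem~\ref{thm:gw} and Corollary~\ref{cor:quotient} now give
\[ \K(w_1\cC)/\K(\cC)\simeq\K(w_1\cC/\cC), \]
and Proposition~\ref{prop:strings} finishes the proof.
\end{proof}

\section{Applications}\label{sec:applications}

We begin with one-sided exact categories in the sense of Bazzoni--Crivei \cite{BC13}. An inflation-exact category in which all maps $0\to x$ are inflations is an additive Waldhausen category. Henrard and van Roosmalen construct its exact hull and show that the embedding into the hull is a derived equivalence \cite{HvRb}. More generally, the inclusion of exact categories into Waldhausen categories has a left adjoint $\cC\mapsto\cC^{\mathrm{ex}}$, see \cite[Section~2]{HM}.

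\begin{cor}
An exact functor between additive Waldhausen categories which induces an equivalence on stable envelopes is a K-theory equivalence. In particular, $\K(\cC)\simeq\K(\cC^{\mathrm{ex}})$ for every additive Waldhausen category $\cC$, and an inflation-exact category as above has the K-theory of its exact hull.
\end{cor}
\begin{proof}
The first assertion is immediate from Theorem~\ref{thm:gw}. Since stable categories are exact, the universal properties give $\Db(\cC)\simeq\Db(\cC^{\mathrm{ex}})$.
\end{proof}

Next, we consider the fibration theorem in its classical form. Let $\cC^w$ be the full subcategory of objects $u$ such that $0\to u$ lies in $w$. In the situation of Theorem~\ref{thm:fib}(2), the sequence $\K(\cC^w)\to\K(\cC)\to\K(\cC,w)$ is a cofibre sequence if and only if $\K(\cC^w)\to\K(\Cone(w))$ is an equivalence. Here is a simple sufficient condition.

\begin{prop}\label{prop:classical}
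Let $\cC$ be a weakly idempotent complete exact category, and let $w$ be a class of weak equivalences satisfying the extension axiom. If every object of $\Cone(w)$ is the cofibre of a morphism in $\cC^w$, then
\[ \K(\cC^w)\to\K(\cC)\to\K(\cC,w) \]
is a cofibre sequence.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:cones}(1), we have $\cC^w=\cC\cap\Cone(w)$. Let $e\egr u$ be egressive in $\Cone(w)$ with $u\in\cC^w$, and write $e$ as the cofibre of a morphism $u_1\to u_0$ in $\cC^w$. The composite $u_0\egr e\egr u$ has a fibre $k\in\Cone(w)$.

By Lemma~\ref{lem:efface}, the boundary map $u\to\Sigma k$ is annihilated by an egressive $p\colon x\egr u$ in $\cC$. Then $p$ factors through $u_0$, so the fibre of $x\oplus u_0\to u$ is $x\oplus k$. This fibre is also an extension of $u_0$ by the fibre of $p$, and therefore lies in $\cC$. Weak idempotent completeness gives $k\in\cC$, so $u_0\to u$ is egressive in $\cC^w$.

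We have verified the hypothesis of Keller's criterion \cite[Theorem~1.2]{SW26}, which asserts that $\Db(\cC^w)\to\Db(\Cone(w))$ is then fully faithful. It is essentially surjective by assumption, and we conclude by (K3).
\end{proof}

\begin{rem}
The exact categories with weak equivalences in the agreement theorem of \cite{Moc13} satisfy both the gluing axiom and its dual. They also satisfy the extension axiom, because a map of exact sequences factors as a pushout followed by a pullback. Mochizuki calls $(\cC,w)$ \emph{solid} if the cone of every weak equivalence is quasi-isomorphic to a bounded complex over $\cC^w$. If $\cC$ is weakly idempotent complete, such a complex can be truncated to degrees $0$ and $1$, and its terms remain in $\cC^w$ by the two gluing axioms. In this case, Proposition~\ref{prop:classical} shows that the fibration axiom assumed in that theorem is automatic.
\end{rem}

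For projective modules, there is no obstruction to agreement. Let $R$ be a ring, and let $\proj(R)$ be the split exact category of finitely generated projective modules. Given a set $\sigma$ of morphisms in $\proj(R)$, denote by $\cT\subseteq\Perf(R)$ the thick subcategory generated by their cofibres. The idempotent completion of $\Perf(R)/\cT$ is the category of perfect modules over a connective ring spectrum $R_\sigma$, and $\pi_0R_\sigma$ is the Cohn localisation $\sigma^{-1}R$, see \cite{NR04,Dwy06}.

\begin{prop}
Let $w$ be the class of morphisms in $\proj(R)$ which become invertible over $\sigma^{-1}R$. Then $\K(\proj(R),w)\simeq\K(\Perf(R)/\cT)$. In particular,
\[ \K_n(\proj(R),w)\cong\K_n(R_\sigma)\quad\text{for all }n\ge1. \]
\end{prop}
\begin{proof}
A morphism of projective $R_\sigma$-modules is invertible if and only if it is so on $\pi_0$. Hence $w$ consists of the morphisms with cofibre in $\cT$. It is therefore a class of weak equivalences satisfying the extension axiom, with $\cT_w=\cT$.

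The category $\cE:=\Cone(w)$ consists of the objects of $\cT$ of Tor-amplitude in $[0,1]$. So it is idempotent complete and satisfies the hypothesis of Lemma~\ref{lem:ff}, which exhibits $\cT$ as the idempotent completion of $\Db(\cE)$. By cofinality, $\K(\cE)\to\K(\cT)$ is bijective on positive homotopy groups and injective on $\pi_0$.

The category $\cP(\cE)$ is idempotent complete since it has a bounded weight structure with idempotent complete heart \cite[Lemma~5.2.1]{Bon10}. Non-connective K-theory thus gives an exact sequence
\[ \K_0(\cP(\cE))\to\K_0(\cT)\to\K_{-1}(\Ac(\cE)). \]
The last group vanishes because $\Ac(\cE)$ has a bounded t-structure \cite[Theorem~1.1]{AGH19}. So $\K(\cE)\simeq\K(\cT)$, and Theorem~\ref{thm:agree}(1) applies. The last assertion follows from cofinality.
\end{proof}

Finally, we construct the example announced in the introduction. It rests on the observation that $\Cone(w)$ is unaffected by $\Ext$-groups of degree at least three between objects of $\cC$, whereas $\cT_w$ is not.

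\begin{proof}[Proof of Theorem~\ref{thm:agree}(2)]
Let $k=\mathbb F_2$ and $A=k[\varepsilon]/(\varepsilon^2)$. Let $\cC$ be the abelian category of $3$-periodic complexes $x^0\to x^1\to x^2\to x^0$ of finite-dimensional $A$-modules. Equivalently, $\cC$ consists of the finite-dimensional modules over $\Lambda\otimes_kA$, where $\Lambda$ is the path algebra of the oriented $3$-cycle modulo all paths of length two.

Write $\Db(A)$ for the bounded derived category of finite-dimensional $A$-modules. We have the evaluation functors $\ev_0,\ev_1,\ev_2\colon\Db(\cC)\to\Db(A)$ and the functor $j\colon\Db(A)\to\Db(\cC)$ which places a module in position $0$. Consider the thick subcategory
\[ \mathcal N:=\{M\in\Db(\cC)\mid\ev_1M\simeq0\simeq\ev_2M\text{ and }\ev_0M\text{ is perfect}\}, \]
and let $w$ be the class of morphisms in $\cC$ with cofibre in $\mathcal N$. It satisfies the gluing and extension axioms. Since $\cT_w\subseteq\mathcal N$, it is precisely the class of morphisms inverted in $\Db(\cC,w)$.

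The minimal projective resolution of the simple $\Lambda$-module $S$ in position $0$ runs periodically through the three indecomposable projectives. So $\Ext^*_\Lambda(S,S)$ is a polynomial algebra $k[y]$ on a generator of homological degree $-3$. As this algebra is free, the derived endomorphism algebra of $S$ is formal. The K\"unneth formula gives
\begin{equation}\label{eq:kunneth}
\hom(jM,jM')\simeq\hom_A(M,M')\otimes_kk[y].
\end{equation}

Let $e\in\Cone(w)$. Its homology is concentrated in degrees $0$ and $1$ and in position $0$. By \eqref{eq:kunneth}, the functor $j$ is bijective on $\Ext^2$ between modules, so $e\simeq jM$ for some $M$ with homology in degrees $0$ and $1$. The complex $M\simeq\ev_0e$ is perfect. A minimal bounded complex of free $A$-modules has non-zero homology at both ends, so $M$ lies in the category $\Perf(A)_{[0,1]}$ of complexes of finitely generated free modules in degrees $0$ and $1$.

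By \eqref{eq:kunneth}, $j$ is fully faithful on $\Perf(A)_{[0,1]}$. Hence $j$ and $\ev_0$ are mutually inverse exact equivalences between $\Perf(A)_{[0,1]}$ and $\Cone(w)$. Lemma~\ref{lem:ff} and (K3) give $\K(\Cone(w))\simeq\K(A)$. On the other hand, $\cT_w$ is the thick subcategory generated by $jA$, so $\cT_w\simeq\Perf(A[y])$ for the differential graded algebra $A[y]=A\otimes_kk[y]$. The map $\K(\Cone(w))\to\K(\cT_w)$ is induced by the inclusion $A\to A[y]$.

D\'evissage \cite[Theorem~4]{Qui73} shows that $\K(\cC)\simeq\K(\mathbb F_2)^3$, so $\K_1(\cC)$ and $\K_2(\cC)$ vanish. From Theorem~\ref{thm:fib}(2) and (K1), we obtain
\[ \K_2(\cC,w)\cong\K_1(A)\cong\mathbb Z/2\qquad\text{and}\qquad\K_2(\Db(\cC,w))\cong\K_1(A[y]). \]
The last group has more than two elements by Lemma~\ref{lem:k1}.
\end{proof}

\begin{rem}
In this example, $\cC^w$ consists of the free $A$-modules in position $0$, and $(\cC,w)$ is solid. So the remaining hypothesis of Mochizuki's agreement theorem, the full faithfulness of $\Db(\cC^w)\to\Db(\cC)$, cannot be omitted.
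\end{rem}

\appendix

\section{\texorpdfstring{A computation in $\K_1$}{A computation in K1}}

We keep the notation $k=\mathbb F_2$ and $A=k[\varepsilon]/(\varepsilon^2)$. Let $A[y]$ be the differential graded algebra with zero differential and $y$ in homological degree $-3$.

\begin{lem}\label{lem:k1}
The map $\K_1(A)\to\K_1(A[y])$ is injective but not surjective.
\end{lem}
\begin{proof}
We construct two retractions $G_0,G_1\colon\Perf(A[y])\to\Perf(A)$ of the base change functor which differ on $\K_1$. Let $G_0$ be induced by $y\mapsto0$.

To define $G_1$, consider the free bimodule resolution $Q\to A$ with one generator $e_n$ in each degree $n\ge0$ and differential $de_n=\varepsilon e_{n-1}+e_{n-1}\varepsilon$. Here $e_n=0$ for $n<0$. The shift $\tau(e_n)=e_{n-3}$ is a chain map of bimodules of degree $-3$. Letting $y$ act by $\tau$ makes $Q$ an $A[y]$-$A$-bimodule, and we put $G_1:=-\otimes_{A[y]}Q$. This is a retraction because $Q\simeq A$ as an $A$-bimodule.

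Let $V$ be the complex of free right $A$-modules with generators $v_0,\dots,v_3$ in degrees $0,\dots,3$ and differential $dv_n=v_{n-1}\varepsilon$. Define an endomorphism $\varphi$ of degree $3$ by $\varphi(v_0)=v_3\varepsilon$ and $\varphi(v_n)=0$ for $n>0$. It is a chain map and squares to zero. So $u:=1+\varphi\otimes y$ is an automorphism of $V\otimes_AA[y]$, and $G_0(u)=\id$.

The automorphism $G_1(u)$ of $V\otimes_AQ$ is $1+\varphi\otimes\tau$. The augmentation $\pi\colon V\otimes_AQ\to V$ is a quasi-isomorphism. It has the $A$-linear section
\[ s(v_n):=\sum_{m=0}^nv_{n-m}\otimes e_m. \]
This is a chain map: in $ds(v_n)$, each term $v_{n-m-1}\varepsilon\otimes e_m$ occurs twice, and the remaining terms add up to $s(v_{n-1})\varepsilon$. The map $\pi(\varphi\otimes\tau)s$ sends $v_3$ to $v_3\varepsilon$ and annihilates the other generators. Hence $G_1(u)$ is equivalent to the automorphism of $V$ which multiplies $v_3$ by $1+\varepsilon$ and fixes $v_0$, $v_1$ and $v_2$. Its class is the non-trivial element of $\K_1(A)\cong A^\times$.

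Thus $G_0$ and $G_1$ take different values on $[u]$, so $[u]$ does not come from $\K_1(A)$.
\end{proof}

\end{document}
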